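# A short proof of the logarithmic modulus of continuity for the two-phase Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Baroni, Kuusi and Urbano on the modulus of continuity for the $p$-degenerate two-phase Stefan problem. It uses one energy inequality, the Sobolev and Poincaré inequalities, and Rellich's theorem. No Harnack inequality or other parabolic regularity result is quoted. For $p<n$ the same proof raises the exponent of the logarithm from $p/(n+p)$ to $p(p-1)/(n-p)$.

## 1. Introduction

Let $n\ge2$, $p\ge2$, $\Lambda\ge1$, $0\le\ell\le1$ and $U=\Omega\times(0,T_*)\subset\mathbb R^n\times\mathbb R$. Consider

$$\partial_t\big[\beta(u)+\ell H_a(\beta(u))\big]\ni\operatorname{div}\mathcal A(x,t,u,Du)\quad\text{in }U.\tag{1}$$

Here $H_a$ is the Heaviside graph with jump at $a$, the function $\beta\in C^1(\mathbb R)$ satisfies $\Lambda^{-1}\le\beta'\le\Lambda$, and $\mathcal A$ is a Carathéodory field with

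$$|\mathcal A(x,t,u,\xi)|\le\Lambda|\xi|^{p-1},\qquad \mathcal A(x,t,u,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p .$$

As in [BKU], $u$ is a bounded local weak solution *obtained by approximation*. This means that $u$ is a locally uniform limit of continuous weak solutions $u_\varepsilon$ of (1) with $H_a$ replaced by its mollification $H_{a,\varepsilon}$. The derivative $H'_{a,\varepsilon}$ vanishes outside $(a-\varepsilon,a+\varepsilon)$. Put $\mu=\max\{1,\operatorname{osc}_Uu\}$.

**Theorem 1** ([BKU, Theorem 1.1]). *Let $\alpha=p/(n+p)$ if $p<n$, let $\alpha\in(0,\frac12)$ if $p=n$, and let $\alpha=\frac12$ if $p>n$. There are $M,L,c_*>1$, depending only on $n,p,\Lambda,\alpha$, with the following property. Set*

$$\omega(r)=L\Big[p+\ln\frac{r_0}r\Big]^{-\alpha},\qquad Q^\omega_r=B_r(x_0)\times\big(t_0-M\mu^{2-p}\omega(r)^{(2-p)(1+1/\alpha)}r^p,\ t_0\big).$$

*If $Q^\omega_{r_0}\subset U$, then $\operatorname{osc}_{Q^\omega_r}u\le c_*\,\mu\,\omega(r)$ for all $0<r\le r_0$.*

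### Known results and proofs

Continuity of $u$ is due to Caffarelli–Evans, DiBenedetto, Sacks and Ziemer for $p=2$, and to Urbano for $p>2$. DiBenedetto and Friedman stated a doubly logarithmic modulus for $p=2$. See [BKU] for these references.

The proof of Theorem 1 in [BKU] quotes Kuusi's weak Harnack inequality [K], the main theorem of a paper of over forty pages. It adds a truncation lemma, a decay estimate for supersolutions, a logarithmic lemma and two De Giorgi iterations. Liao [L1] obtains a logarithmic modulus, with an unspecified exponent, from the expansion of positivity with power-like dependence on the measure.

For $p\ge n$, Liao [L2] and Gianazza, Liao and Urbano [GLU] prove better moduli: $\exp(-c|\ln r|^{1/n})$ for $p=n$, and a Hölder modulus for $p>n$. For $2<p<n$ the method of [GLU] gives a logarithmic modulus. It again quotes the weak Harnack inequality, together with a clustering lemma and a decay estimate. For the classical one-phase problem with $n\ge3$, Caffarelli and Friedman [CF] obtain every exponent below $2/(n-2)$.

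### What is new

We prove Theorem 1 without quoting any of these tools. The proof consists of three lemmas, each obtained from the same energy inequality. It does not distinguish $p=2$ from $p>2$, or $p<n$ from $p\ge n$. It also gives a stronger statement.

**Theorem 2.** *Let $\alpha>0$ satisfy $(n-p)\alpha\le p(p-1)$, and put $Q_r=B_r(x_0)\times(t_0-\mu^{2-p}r^p,t_0)$. If $Q_R\subset U$, then*

$$\operatorname{osc}_{Q_r}u\le C\mu\Big(1+\ln\frac Rr\Big)^{-\alpha}\qquad(0<r\le R),$$

*where $C=C(n,p,\Lambda,\alpha)$.*

For $p<n$ the exponent $p(p-1)/(n-p)$ is, to my knowledge, new. For $p=2$ it matches the behaviour of melting ice balls (Section 5). For $p\ge n$ the moduli of [L2, GLU] remain stronger than Theorem 2.

### Plan and credit

As in [BKU], we use that the jump stays away from one end of the range of the solution, say the lower end. Lemmas 2 and 3 show that either the infimum rises, or the set where the solution is large has very small measure at some time. In the second case Lemma 1 lowers the supremum.

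Lemma 1 is a De Giorgi iteration. Its two-stage form follows [L2] and [GLU, Lemma 2.4], but we keep the latent heat on the left side of the energy inequality. Lemma 2 is an expansion of positivity. Its falling level is related to the change of variables in [DGV, K], and here it produces a penalty term of Modica–Mortola type. Lemma 3 takes the place of the weak Harnack inequality. Its energy bound is of the kind used by Gariepy and Ziemer for the Wiener criterion. Capacity estimates were used for (1) in [L2, GLU].

## 2. Preliminaries

Fix $\alpha$ as in Theorem 2 and put

$$\theta=\frac{\alpha}{\alpha+p-1},\qquad\text{so that}\qquad 0<\theta<1,\quad\theta\le\frac pn,\quad\alpha=\frac{(p-1)\theta}{1-\theta}.$$

All constants depend only on $n,p,\Lambda,\alpha$. The embedding $W^{1,p}\subset L^{p/(1-\theta)}$ gives, for $\frac14\le r\le3$ and $k>0$,

$$k^p\,|B_r\cap\{f\ge k\}|^{1-\theta}\le C\int_{B_r}\big(|Df|^p+|f|^p\big).\tag{2}$$

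We use Poincaré's inequality in the form $\int_{B_r}|f|^p\le Cr^p\int_{B_r}|Df|^p$, valid for every $r>0$ if $f$ vanishes on at least half of $B_r$.

**Solutions.** Let $\Gamma=\Lambda^p$, and let $E\in C^\infty(\mathbb R)$ satisfy $E'\ge1$. A *solution with enthalpy $E$* in a cylinder $Q$ is a function $v\in C(\overline Q)$ with $Dv\in L^p(Q)$ such that, for some measurable field $\mathbf a$,

$$\partial_tE(v)=\operatorname{div}\mathbf a\ \text{ in }\mathcal D'(Q),\qquad|\mathbf a|\le\Gamma|Dv|^{p-1},\qquad\mathbf a\cdot Dv\ge\Gamma^{-1}|Dv|^p.$$

On cylinders compactly contained in $U$, the function $\beta(u_\varepsilon)$ is a solution with enthalpy $s+\ell H_{a,\varepsilon}(s)$. If $v$ is a solution, $k,r>0$ and $c\in\mathbb R$, then

$$\pm\frac{v(x_0+rx,\ t_0+k^{2-p}r^pt)-c}k\quad\text{is a solution with enthalpy}\quad\pm\frac{E(c\pm ks)}k.\tag{3}$$

**The energy inequality.** For $s$ in the range of $v$, let $\psi(s,t)$ be Lipschitz, piecewise smooth and nondecreasing in $s$, with $\psi_s>0$ where $\psi\ne0$. Let $\Psi(s,t)$ be $C^1$ with $\Psi_s=\psi E'$. Let $\zeta\ge0$ be Lipschitz and vanish near the lateral boundary. Evaluate $\psi$, $\Psi$ and their derivatives at $(v,t)$. Then $t\mapsto\int\Psi\zeta^p\,dx$ is absolutely continuous, and

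$$\frac d{dt}\int\Psi\zeta^p+\frac1{2\Gamma}\int\psi_s|Dv|^p\zeta^p\le C\int_{\{\psi\ne0\}}\frac{|\psi|^p}{\psi_s^{p-1}}|D\zeta|^p+\int\big(\Psi_t\zeta^p+\Psi\,\partial_t\zeta^p\big).\tag{4}$$

Indeed, testing with $\psi\zeta^p$ gives

$$\frac d{dt}\int\Psi\zeta^p=-\int\mathbf a\cdot D(\psi\zeta^p)+\int\big(\Psi_t\zeta^p+\Psi\,\partial_t\zeta^p\big),$$

and (4) follows by Young's inequality.

To justify the test, mollify $E(v)$ and $\mathbf a$ in $(x,t)$ at scale $\nu$, and put $v_\nu=E^{-1}(E(v)_\nu)$. Then $\partial_tE(v_\nu)=\operatorname{div}\mathbf a_\nu$ classically, so the identity holds for $v_\nu$ and $\mathbf a_\nu$. Locally, $v_\nu\to v$ uniformly and $\mathbf a_\nu\to\mathbf a$ in $L^{p/(p-1)}$. The gradients of $\psi(v_\nu,t)\zeta^p$ are bounded in $L^p$, hence converge weakly. So the time-integrated identity passes to the limit.

## 3. Three lemmas

**Lemma 1** (small sets disappear). *There is $\tau\in(0,1)$ with the following property. Let $k>0$ and $0<T\le\tau$. Let $v\ge0$ be a solution in $B_1(x_0)\times(t_1,t_0)$, where $t_0-t_1=k^{2-p}T$. If*

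$$\frac{E(k)-E(0)}k\,\big|B_1(x_0)\cap\{v(\cdot,t_1)<k\}\big|^\theta\le\tau T,$$

*then $v(x_0,t_0)\ge k/4$.*

*Proof.* By (3), we may assume that the level is $1$ and the cylinder is $B_1\times(0,T)$. Put $\mathcal L=E(1)-E(0)$ and $I=\mathcal L\,|\{v(\cdot,0)<1\}|$. The hypothesis becomes $\mathcal L^{1-\theta}I^\theta\le\tau T$. In this proof $C$ does not depend on $\tau$.

For $\frac14\le k\le1$ let

$$w_k=(k-v)_+,\qquad\Psi_k=\int_v^\infty(k-s)_+E'(s)\,ds,$$

so that $w_k^p\le w_k^2\le2\Psi_k\le2\mathcal L\,\mathbf 1_{\{v<k\}}$. Define the nondecreasing functions

$$X(k)=\int_0^T\!\!\int_{B_k}w_k^2,\qquad Y(k)=\frac1T\int_{(1-k)T}^T\int_{B_k}\Psi_k .$$

Fix $\frac14\le l<k\le1$. Apply (4) with $\psi=-(k-s)_+$ and a time-independent cutoff between $B_l$ and $B_k$. For $0\le t'<T$ we get

$$\mathcal E(t'):=\sup_{t'\le t\le T}\int_{B_l}\Psi_k+\int_{t'}^T\!\!\int_{B_l}\big(|Dw_k|^p+w_k^p\big)\le C\int_{B_k}\Psi_k(\cdot,t')+\frac C{(k-l)^p}\int_{t'}^T\!\!\int_{B_k}w_k^2 .$$

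Taking $t'=0$, or averaging over $(1-k)T<t'<(1-l)T$, gives respectively

$$\mathcal E(0)\le\frac{C\,(I+X(k))}{(k-l)^p},\qquad\mathcal E\big((1-l)T\big)\le\frac{C\,Y(k)}{(k-l)^p}.\tag{5}$$

Let $A_t=B_l\cap\{v(\cdot,t)<l\}$. Since $w_k\ge k-l$ on $A_t$, inequality (2) gives

$$\int_{t'}^T|A_t|^{1-\theta}dt\le C(k-l)^{-p}\mathcal E(t').$$

For $t\ge t'$, the integral $\int_{B_l}\Psi_l$ is at most $\mathcal E(t')$ and at most $\mathcal L|A_t|$. Hence it is at most $\mathcal E(t')^\theta(\mathcal L|A_t|)^{1-\theta}$. In the same way $\int_{B_l}w_l^2\le(2\mathcal E(t'))^\theta|A_t|^{1-\theta}$. Integrating in $t$ and using (5), we obtain

$$X(l)\le\frac{C\,(I+X(k))^{1+\theta}}{(k-l)^{3p}},\qquad Y(l)\le\frac{C\mathcal L^{1-\theta}}{T}\,\frac{Y(k)^{1+\theta}}{(k-l)^{3p}}.\tag{6}$$

Recall the usual iteration. Suppose $\Phi\ge0$ is nondecreasing and $\Phi(l)\le b(k-l)^{-3p}\Phi(k)^{1+\theta}$ for $l<k$ in $[k_0-\frac14,k_0]$. If $b\,\Phi(k_0)^\theta\le2^{-9p-3p/\theta}$, then $\Phi(k_0-\frac14)=0$. Indeed, induction gives $\Phi(k_0-\frac14+2^{-j-2})\le2^{-3pj/\theta}\Phi(k_0)$.

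We claim that $X(\frac34)\le I$ if $\tau$ is small. Otherwise $I+X\le2X$ on $[\frac34,1]$. Since $X(1)\le\tau|B_1|$, the iteration then gives $X(\frac34)=0$, a contradiction.

Now (5) with $k=\frac34$ and $l=\frac12$ gives $Y(\frac12)\le\mathcal E(0)\le CI$. Hence $T^{-1}\mathcal L^{1-\theta}Y(\frac12)^\theta\le C\tau$. For small $\tau$, (6) and the iteration give $Y(\frac14)=0$. By continuity, $v(0,T)\ge\frac14$. ∎

Fix this $\tau$ and put

$$Z=B_{12}\times(0,\tau),\qquad Z'=B_1\times(\tfrac34\tau,\tau).$$

*In Lemmas 2 and 3, $v\ge0$ is a solution in $Z$, $h\ge2$, $E'=1$ on $[0,h]$, and $g=\min\{v,h\}$.*

**Lemma 2** (positivity spreads). *There is $K\ge1$ with the following property. Let $x_1\in B_4$, $0<t_1<\tau/4$ and $0<r\le1$. If $g(\cdot,t_1)\ge2(8/r)^K$ on at least half of $B_r(x_1)$, then $v\ge\frac14$ in $Z'$.*

*Proof.* Define a growing radius $\rho(t)$ and a falling level $\lambda(t)$ by

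$$\lambda=2(8/\rho)^K,\qquad\frac{\rho'}\rho=\frac{4\cdot8^p}\tau\,\lambda^{p-2}\rho^{-p},\qquad\rho(t_1)=r.$$

While $\rho\le8$ we have $\rho'\ge32/\tau$. So $\rho=8$ and $\lambda=2$ at some time $t_2<\tau/2$. On $[t_1,t_2]$ we have $\lambda\le\lambda(t_1)\le h$.

Let $\eta(\xi)=c(1-|\xi|^2)_+$, with $c$ chosen so that $\int\eta^p=1$. Put

$$y(\xi,t)=\Big(1-\frac{v(x_1+\rho\xi,t)}\lambda\Big)_+\in[0,1],\qquad m(t)=\int_{B_1}y^2\eta^p\,d\xi .$$

Apply (4) with $\Psi=(1-s/\lambda)_+^2$, $\psi=\Psi_s$ and $\zeta=\rho^{-n/p}\eta((x-x_1)/\rho)$. Where $y>0$ we have

$$\psi=-\frac{2y}\lambda,\qquad\psi_s=\frac2{\lambda^2},\qquad\Psi_t=-2K\frac{\rho'}\rho\,y(1-y).$$

Also $|\partial_t\zeta^p|\le C\rho^{-n}\rho'/\rho$. In the variable $\xi$, both gradient terms of (4) carry the factor $\lambda^{p-2}\rho^{-p}$, which is a fixed multiple of $\rho'/\rho$. Therefore

$$m'\le\frac{\rho'}\rho\Big[C_0-\int_{B_1}\big(C_0^{-1}|Dy|^p+Ky(1-y)\big)\eta^p\,d\xi\Big],\tag{7}$$

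where $C_0$ is independent of $K$.

At time $t_1$, $y$ vanishes on at least half of $B_1$. At time $t_2$, the points of $B_2$ where $v<1$ have $|\xi|\le\frac34$ and $y\ge\frac12$. So we can fix $\delta\in(0,\frac12)$, independent of $K$, such that $m(t_1)<1-\delta$ and

$$m(t_2)\le\delta\quad\Longrightarrow\quad|B_2\cap\{v(\cdot,t_2)<1\}|^\theta\le\tau^2/4.\tag{8}$$

*Claim. For some $K$, the bracket in (7) is at most $-1$ for every $y\in W^{1,p}(B_1)$ with $0\le y\le1$ and $\delta\le\int y^2\eta^p\le1-\delta$.*

If not, take a counterexample $y_K$ for each $K\in\mathbb N$. These functions are bounded in $W^{1,p}_{\rm loc}(B_1)$, and $\int y_K(1-y_K)\eta^p\to0$. By Rellich's theorem, a subsequence converges a.e. to some $y\in W^{1,p}_{\rm loc}(B_1)$ taking only the values $0$ and $1$. Such a function is constant. But dominated convergence gives $\delta\le\int y^2\eta^p\le1-\delta$. This contradiction proves the claim.

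With this $K$, we have $m'\le-\rho'/\rho$ at almost every time at which $\delta\le m\le1-\delta$. In particular, the truncation of $m$ to $[\delta,1-\delta]$ is nonincreasing. If $m(t_2)>\delta$, it follows that $\delta<m<1-\delta$ throughout $[t_1,t_2]$. Then $m(t_2)\le1-\ln(8/r)<0$, which is absurd.

Hence $m(t_2)\le\delta$. By (8), Lemma 1 applies at every $(x_0,t_0)\in Z'$, with $k=1$ and $T=t_0-t_2\in(\tau/4,\tau)$. ∎

**Lemma 3** (the alternative). *Either $v\ge\frac14$ in $Z'$, or there is $t_1\in(0,\tau/4)$ with*

$$|B_3\cap\{v(\cdot,t_1)\ge h\}|^\theta\le Ch^{-\alpha}.$$

*Proof.* Assume that the first option fails. Put $V=1+g$, $\sigma=1/(2K)$ and $q=(p-1)(1+\sigma)$. For $0<d\le1$ let $P_d=B_{4-d}\times\big(\frac{d\tau}{16},\frac{(4-d)\tau}{16}\big)$ and

$$F(d)=\iint_{P_d}V^q,\qquad G(d)=\iint_{P_d}\big(h^{-1}+V^{-1-\sigma}\big)|Dg|^p .$$

*Step 1: $F$ controls $G$.* Use (4) with

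$$\psi(s)=-\int_{\min\{s,h\}}^h\big(h^{-1}+(1+z)^{-1-\sigma}\big)\,dz,\qquad\Psi(s)=\int_0^s\psi,$$

and with a cutoff $\zeta\in C_c^\infty(P_{d/2})$ equal to $1$ on $P_d$, such that $|D\zeta|+|\partial_t\zeta|\le C/d$. Since $|\psi|\le1+1/\sigma$, we have $|\Psi|\le CV$, and $|\psi|^p\psi_s^{1-p}\le CV^q$ where $\psi\ne0$. Integration in time gives

$$G(d)\le Cd^{-p}F(d/2).\tag{9}$$

*Step 2: $G$ controls $F$, with a small constant.* Let $b\ge8$, to be chosen, and let $\lambda_0=(b/d)^{1/\sigma}$. For $\lambda\ge\lambda_0$ put

$$r=8(2/\lambda)^{1/K}\le16\lambda^{-2\sigma}\le d/4 .$$

By Lemma 2, the function $\min\{(g-\lambda)_+,\lambda\}$ vanishes on at least half of $B_r(x_1)$, for every $x_1\in B_4$ and at every time in $(0,\tau/4)$. Apply Poincaré's inequality on these balls, and integrate over $x_1\in B_{4-d+r}$ and over time. By Fubini's theorem,

$$\lambda^p\,|P_d\cap\{g\ge2\lambda\}|\le C\lambda^{-2\sigma p}\iint_{P_{d/2}\cap\{\lambda<g<2\lambda\}}|Dg|^p .$$

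Since $q-p-2\sigma p=-1-\sigma-\sigma p$, this implies

$$\lambda^q\,|P_d\cap\{g\ge2\lambda\}|\le C\lambda_0^{-\sigma p}\iint_{P_{d/2}\cap\{\lambda<g<2\lambda\}}V^{-1-\sigma}|Dg|^p .$$

Sum over $\lambda=2^i\lambda_0$, $i\ge0$, and use (9):

$$F(d)\le C\lambda_0^q+C\lambda_0^{-\sigma p}G(d/2)\le C(b/d)^{q/\sigma}+Cb^{-p}F(d/4).$$

Here $C$ does not depend on $b$.

*Step 3: absorption.* The number $S=\sup_{0<d\le1}d^{q/\sigma}F(d)$ is finite because $V\le1+h$. It satisfies

$$S\le Cb^{q/\sigma}+C4^{q/\sigma}b^{-p}S.$$

Choosing $b$ large gives $S\le C$. By (9),

$$\iint_{P_1}\big(|Dg|^p+g^p\big)\le h\,G(1)+h\,F(1)\le Ch .$$

So $\int_{B_3}(|Dg|^p+g^p)\le Ch$ at some time $t_1\in(0,\tau/4)$. By (2),

$$|B_3\cap\{v(\cdot,t_1)\ge h\}|^{1-\theta}\le Ch^{1-p}.$$

Raise this to the power $\theta/(1-\theta)$. ∎

## 4. Proof of the theorems

**Proposition 4.** *There is a constant $C_1$ with the following property. Let $v$ be a solution in $Z$ with $0\le v\le N$, where $N>0$. Suppose that $E'=1$ on $[0,N/4]$ and $E(N)-E(0)\le\mathcal LN$. If $N^\alpha\ge C_1\mathcal L$, then $\operatorname{osc}_{Z'}v\le N-\frac14$.*

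*Proof.* Since $\mathcal L\ge1$, taking $C_1\ge8^\alpha$ ensures $N\ge8$. Apply Lemma 3 with $h=N/4$. If $v\ge\frac14$ in $Z'$, we are done.

Otherwise consider the solution $\tilde v=N-v\ge0$, with enthalpy $\tilde E(s)=-E(N-s)$. For $k=N/2$ and $C_1$ large,

$$\frac{\tilde E(k)-\tilde E(0)}k\,|B_3\cap\{\tilde v(\cdot,t_1)<k\}|^\theta\le2\mathcal L\cdot CN^{-\alpha}\le\frac{\tau^2}4 .$$

Lemma 1 with $T=\tau/4$ gives $\tilde v\ge N/8\ge1$ on $B_2$ at the time $t_2=t_1+k^{2-p}\tau/4<\tau/2$.

Apply Lemma 1 again, now from time $t_2$ and with level $1$. The set in its hypothesis is empty, so $\tilde v\ge\frac14$ in $Z'$. ∎

**Proof of Theorem 2.** By exhausting $Q_R$ with slightly smaller cylinders of the same shape, we may assume $\overline{Q_R}\subset U$. Translate the vertex to the origin. Let $w=\beta(u_\varepsilon)$, with $\varepsilon$ so small that $\operatorname{osc}_{Q_R}w\le2\Lambda\mu$. For integers $j\ge J$ put

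$$\omega_j=2\Lambda\mu\Big(\frac Jj\Big)^\alpha,\qquad N_j=\frac j{4\alpha},\qquad k_j=\frac{\omega_j}{N_j},\qquad r_j=12^{-j}R,$$

and let $Z_j=B_{12r_j}\times(-\tau k_j^{2-p}r_j^p,0)$.

Note that $k_J=8\alpha\Lambda\mu/J$ and $1+1/\omega_j\le2(j/J)^\alpha$. So we can fix $J=J(n,p,\Lambda,\alpha)$ such that $Z_J\subset Q_R$ and, for all $j\ge J$,

$$\tfrac12k_j\le k_{j+1}\le k_j\le\mu,\qquad N_j^\alpha\ge C_1(1+1/\omega_j).$$

In particular the cylinders $Z_j$ are nested, and $\operatorname{osc}_{Z_J}w\le\omega_J$.

Suppose that $w(Z_j)$ lies in an interval of length $\omega_j\ge4\varepsilon$. Then $(a-\varepsilon,a+\varepsilon)$ misses the lowest or the highest quarter of this interval. Use (3) with $k=k_j$, $r=r_j$, and $c$ the corresponding endpoint, taking the minus sign in the second case. This turns $w|_{Z_j}$ into a solution in $Z$ that satisfies the hypotheses of Proposition 4, with $N=N_j$ and $\mathcal L=1+1/\omega_j$.

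The cylinder corresponding to $Z'$ contains $Z_{j+1}$, because $2^{p-2}12^{-p}\le\frac14$. Therefore

$$\operatorname{osc}_{Z_{j+1}}w\le k_j\big(N_j-\tfrac14\big)=\omega_j\Big(1-\frac\alpha j\Big)\le\omega_j\Big(1+\frac1j\Big)^{-\alpha}=\omega_{j+1}.$$

By induction, $\operatorname{osc}_{Z_j}w\le\omega_j$ whenever $\omega_j\ge4\varepsilon$. Letting $\varepsilon\to0$ gives $\operatorname{osc}_{Z_j}u\le\Lambda\omega_j$ for all $j\ge J$.

Since $k_j\le\mu$, we have $Q_{\tau r_j}\subset Z_j$. If $r\le\tau r_J$, take the largest $j$ with $r\le\tau r_j$. Then $1+\ln(R/r)\le Cj$, and the estimate follows. If $r>\tau r_J$, it follows from $\operatorname{osc}_Uu\le\mu$. ∎

**Proof of Theorem 1.** The exponent $\alpha$ of Theorem 1 is admissible in Theorem 2. Take $L=2$ and $M=2^{1+(p-2)(1+1/\alpha)}$. The height of $Q_r^\omega$ is then

$$2\mu^{2-p}\big[p+\ln(r_0/r)\big]^{(p-2)(1+\alpha)}r^p .$$

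It increases with $r\in(0,r_0]$, because $(p-2)(1+\alpha)<p^2$. Moreover $Q_{r_0}\subset Q^\omega_{r_0}\subset U$, and $Q_r^\omega\subset Q_{r'}$ for $r'=C_2\sqrt{rr_0}$ with a suitable $C_2\ge1$.

If $r'\le r_0$, apply Theorem 2 with $R=r_0$ to $Q_{r'}$, and use

$$p+\ln(r_0/r)\le C\big(1+\ln(r_0/r')\big).$$

If $r'>r_0$, then $\omega(r)\ge1/C$, and $\operatorname{osc}_Uu\le\mu$ suffices. ∎

## 5. A remark on the exponent

This remark is not used above. Let $p=2$ and $n\ge3$, so that Theorem 2 gives $\alpha=2/(n-2)$.

Herrero and Velázquez [HV] constructed a solution of the classical Stefan problem in which an ice ball vanishes at $(0,0)$. Its radius at time $-s$ is

$$\varrho(s)\sim c_n\sqrt s\,|\ln s|^{-1/(n-2)}.$$

Kriventsov and Weiss [KW, Theorem 1.1] show that every radial melting singularity has this rate. By [KW, Lemma 3.1], the maximum of $u$ over $\overline{B_{2\varrho(s)}}\times[-s,0]$ is at least $c\,\varrho(s)^2/s$. Since $u(0,0)=0$, these solutions satisfy

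$$\operatorname{osc}_{Q_r}u\ge c\,|\ln r|^{-2/(n-2)}$$

for small $r$. So no exponent larger than that of Theorem 2 is valid for the classical Stefan problem.
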